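\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\hspace*{\fill}$\square$\par\medskip}

\let\le\leqslant
\let\ge\geqslant
\let\phi\varphi
\let\theta\vartheta
\let\setminus\smallsetminus
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\Cinf}{\mathbb{C}_\infty}
\newcommand{\Finf}{F_\infty}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}

\begin{document}

\title{The $u$-expansion of Drinfeld modular forms\\
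of arbitrary rank: An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basson, Breuer and Pink showed that a weak Drinfeld modular form of rank $r$ has a
$u$-expansion near infinity, and that the coefficients are weak modular forms of rank
$r-1$. We give a short proof, for any coefficient ring and any arithmetic group. It uses
no quotient spaces and no \'etale descent. They are replaced by one application of the
contraction principle and by the fact that a polynomial of degree less than $N$ which
takes the same value at $N$ points is constant.
\end{abstract}

\tableofcontents

\newpage
\noindent{\Large\bf Introduction}
\bigskip

\noindent
A periodic holomorphic function on the complex upper half plane is a Laurent series in
$\exp(2\pi iz)$. For Drinfeld modular forms of rank $2$, studied by Goss \cite{Goss} and
Gekeler \cite{GekelerDMC}, the corresponding parameter $u$ is the reciprocal of the
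exponential function of the group of periods. In higher rank this group moves with the
point. If we write a point of the period domain $\Omega^r$ as $(z,\omega')$ with
$\omega'\in\Omega^{r-1}$, the periods in the variable $z$ form a group $\Lambda'\omega'$,
and $u=e_{\Lambda'\omega'}(z)^{-1}$.

The main result of Basson, Breuer and Pink in \cite[Prop.\,5.4 and Thm.\,5.9]{BBP1} is
that a weak modular form $f$ of weight $k$ has a unique expansion
\[
f(z,\omega')\ =\ \sum_{n\in\BZ}f_n(\omega')\,u^n
\]
on a neighbourhood of infinity, uniformly convergent on affinoid subsets, and that $f_n$
is a weak modular form of weight $k-n$ on $\Omega^{r-1}$. Their definition of a modular
form rests on it. The work has since become part of the memoir \cite{BBP}; all our
numbered references and comments concern the arXiv version \cite{BBP1}.

Periodicity alone makes $f$ a function of $(u,\omega')$. The difficulty is to see that
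this function is holomorphic. Inverting the exponential near each point is not enough,
because holomorphy in rigid geometry can only be tested on admissible coverings. The proof
in \cite{BBP1} shows that the translations act discontinuously, forms the quotient as a
rigid analytic space, and argues by descent that the exponential, being \'etale and
bijective on the quotient, is an isomorphism. (On this last step see Remark
\ref{Rem:Etale}.) A further series of estimates then controls how the Levi subgroup moves
neighbourhoods of infinity.

We dispense with all of these steps. Let $(t,\omega')$ range over an affinoid. We
construct a monic polynomial $Q(Z)$, depending holomorphically on $(t,\omega')$, whose
roots are distinct solutions of $e_{\Lambda'\omega'}(z)=t$. Modulo $Q$ the function $f$
is a polynomial in $Z$ of smaller degree with holomorphic coefficients. It takes the same
value at all roots of $Q$, so it equals its constant term, and this is the required
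holomorphic function of $(t,\omega')$. The modularity of the $f_n$ can then be checked
for one $\omega'$ at a time, so that no uniform estimates for the Levi subgroup are
needed.

\medskip
The closest earlier argument that we know is that of Pellarin for $r=2$ and
$A=\BF_q[T]$ in \cite[\S6]{Pellarin1}, adapted in \cite{Pellarin2} to functions with
values in a Banach algebra. It identifies the functions invariant under a finite group of
translations with pullbacks under a Carlitz polynomial. Thus the idea of passing to a
finite subgroup is not new. What we add is a way to do so for an arbitrary moving lattice,
without describing any quotient or any reduction of the domain. The elementary estimates
in Sections \ref{Sec:Exp} and \ref{Sec:Nbhd}, the gluing of Laurent coefficients and the
final computation of the weight follow \cite{BBP1}, and we prove what we need of them.

Boundary expansions in higher rank also appear in the work of Gekeler
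\cite[\S\S6--7]{GekelerVII}, who obtains them from tubular neighbourhoods of boundary
divisors, and of Baker \cite[Prop.\,4.34]{Baker}, who works with functions of lattices.
Baker infers the holomorphy of the coefficients from that of $f$ and $u$; Proposition
\ref{Prop:Descent} below is a proof of an inference of this kind. Quotients by groups of
translations also enter H\"aberli's analytic Satake compactification \cite{Haberli},
whose proofs we have not compared with ours.

\subsubsection*{Outline of this paper}

Section \ref{Sec:Weak} contains the definitions and lists the textbook facts on affinoids
that we use. Sections \ref{Sec:Exp} and \ref{Sec:Nbhd} each contain one lemma on
exponential functions. The heart of the paper is Section \ref{Sec:Inv}, where we construct
$Q$ and reduce $f$ modulo $Q$. In Section \ref{Sec:Expansion} we deduce the expansion
(Theorem \ref{Thm:Expansion}) and the modularity of its coefficients (Theorem
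\ref{Thm:Modular}), which completes the proof. Section \ref{Sec:Quotient} is a
supplement, in which the same polynomial yields the description of the quotient space
from \cite[Prop.\,4.10 and Thm.\,4.16]{BBP1}.


\section{Weak modular forms}\label{Sec:Weak}

Let $F$ be a global function field, $\infty$ a place of $F$ with uniformiser $\pi$, and
$A\subset F$ the ring of functions with no pole outside $\infty$. Write $\Finf$ for the
completion at $\infty$ and $\Cinf$ for its completed algebraic closure, and fix
$\xi\in\Cinf^\times$. Vectors are measured by the maximum norm, and elements of $\Finf^r$
are rows.

The \emph{period domain} $\Omega^r$ consists of the columns $\omega\in\Cinf^r$ with last
entry $\xi$ such that $v\omega\ne0$ for all non-zero $v\in\Finf^r$. For integers $s\ge1$
put
\[
\Omega^r_s\ :=\ \bigl\{\omega\in\Omega^r\bigm|
|v\omega|\ge|\pi|^s\,|v|\,|\omega|\ \text{ for all }v\in\Finf^r\bigr\}.
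\]
The set $\Omega^r$ is admissible open in the affine space $\{\omega_r=\xi\}$, and the
$\Omega^r_s$ form an increasing admissible covering of it by affinoids
\cite[\S1, proof of Prop.\,1]{SS}. This defines its analytic structure. Taking
$v=(0,\ldots,0,1)$ we see that $|\xi|\le|\omega|\le|\xi\pi^{-s}|$ on $\Omega^r_s$. With
$a_s:=|\xi\pi^s|$ and $b_s:=|\xi\pi^{-s}|$ we thus have
\begin{equation}\label{eq:Norms}
a_s|v|\ \le\ |v\omega|\ \le\ b_s|v|
\qquad\text{for all $v\in\Finf^r$ and $\omega\in\Omega^r_s$.}
\end{equation}

A matrix $\gamma\in\GL_r(F)$ acts on $\Omega^r$ by
$\gamma(\omega):=j(\gamma,\omega)^{-1}\gamma\omega$, where $\xi\cdot j(\gamma,\omega)$ is
the last entry of $\gamma\omega$. Let $\Gamma<\GL_r(F)$ be an \emph{arithmetic} subgroup,
that is, one commensurable with $\GL_r(A)$.

\begin{Def}
For $k,m\in\BZ$, a holomorphic function $f:\Omega^r\to\Cinf$ is a \emph{weak modular form
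of weight $k$ and type $m$ for $\Gamma$} if
$f(\omega)=\det(\gamma)^m j(\gamma,\omega)^{-k}f(\gamma(\omega))$ for all
$\gamma\in\Gamma$ and $\omega\in\Omega^r$.
\end{Def}

We write $B(\rho):=\{t\in\Cinf:|t|\le\rho\}$ and
$D(\sigma,\rho):=\{t\in\Cinf:\sigma\le|t|\le\rho\}$, with radii always in
$|\Cinf^\times|$. Apart from the definitions of rigid geometry, Sections
\ref{Sec:Exp}--\ref{Sec:Expansion} use only the following facts, where $X$ is an affinoid
open subset of an affine space; see \cite[\S\S6.1, 6.2.4, 9.1.4, 9.7.1]{BGR}.
\begin{enumerate}
\item[(R1)] The ring $\CO(X)$ is a Banach algebra for the supremum norm $\|\cdot\|$. Its
elements without zeros are units.
\item[(R2)] Any finite $\CO(X)$-algebra is an affinoid algebra.
\item[(R3)] Any holomorphic function on $D(\sigma,\rho)\times X$ is a uniformly convergent
Laurent series in $t$ with coefficients in $\CO(X)$. A Laurent series over $\Cinf$ that
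converges on a circle $|t|=\rho$ is determined by its values there.
\item[(R4)] Any finite union of affinoid subdomains of $X$ is admissible open.
\end{enumerate}


\section{Exponential functions}\label{Sec:Exp}

Let $L\subset\Cinf$ be a subgroup which is \emph{strongly discrete}, meaning that its
bounded subsets are finite. Its exponential function is
\[
e_L(z)\ :=\ z\prod_{0\ne\ell\in L}\Bigl(1-\frac z\ell\Bigr).
\]
The factors tend to $1$, so the product converges, may be regrouped at will, and vanishes
precisely on $L$. We denote the distance from $z$ to a subset $S\subset\Cinf$ by $d(z,S)$.
The following properties are well known.

\begin{Lem}\label{Lem:Exp}
\begin{enumerate}
\item[(a)] The function $e_L$ is additive, and $e_{cL}(cz)=c\,e_L(z)$ for all
$c\in\Cinf^\times$.
\item[(b)] For any finite subgroup $H\subset L$ we have
$\displaystyle e_L(z)=e_H(z)\prod_{0\ne\ell\in L/H}\Bigl(1-\frac{e_H(z)}{e_H(\ell)}\Bigr)$.
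\item[(c)] We have $|e_L(z)|\ge d(z,L)$.
\end{enumerate}
\end{Lem}

\begin{Proof}
If $L$ is finite, then $e_L(Z)$ is a constant multiple of $\prod_{\ell\in L}(Z+\ell)$ and
hence $L$-periodic. So the polynomial $e_L(Z+y)-e_L(Z)-e_L(y)$, whose degree in $Z$ is
less than $\#L$, vanishes on $L$ and is zero. Additivity in general follows on exhausting
$L$ by the finite groups $L\cap B(\rho)$. The rest of (a) is clear from the definition.

For (b), note that the factors indexed by a non-zero coset $\ell+H$ multiply to
$e_H(\ell-z)/e_H(\ell)=1-e_H(z)/e_H(\ell)$.

For (c), periodicity lets us assume that $|z|=d(z,L)$. For $0\ne\ell\in L$ we then have
$|\ell|\le\max\{|z|,|\ell-z|\}=|\ell-z|$, so that $|1-z/\ell|\ge1$.
\end{Proof}


\section{Neighbourhoods of infinity}\label{Sec:Nbhd}

Assume henceforth that $r\ge2$. Splitting off the first coordinate, we have
\[
\Omega^r\ =\ \bigl\{(z,\omega')\in\Cinf\times\Omega^{r-1}\bigm|
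z\notin\Finf^{r-1}\omega'\bigr\},
\]
and $\Omega^r_s\subset\Cinf\times\Omega^{r-1}_s$ because $|\omega'|\le|(z,\omega')|$. Let
$\Lambda'$ be the group of all rows $\lambda\in F^{r-1}$ for which the block matrix
$\iota(\lambda):=\left(\begin{smallmatrix}1&\lambda\\0&\mathrm{Id}\end{smallmatrix}\right)$
lies in $\Gamma$, and put $\Gamma_U:=\iota(\Lambda')$. This group acts on
$\Cinf\times\Omega^{r-1}$ by $(z,\omega')\mapsto(z+\lambda\omega',\omega')$, and weak
modular forms for $\Gamma$ are invariant under it.

Being commensurable with $A^{r-1}$, the group $\Lambda'$ is discrete and cocompact in
$\Finf^{r-1}$. By \eqref{eq:Norms} each $\Lambda'\omega'$ is therefore strongly discrete.
For $(z,\omega')\in\Cinf\times\Omega^{r-1}$ we set
\[
e(z,\omega'):=e_{\Lambda'\omega'}(z)
\qquad\text{and}\qquad
\CE(z,\omega'):=\bigl(e(z,\omega'),\omega'\bigr).
\]
By Lemma \ref{Lem:Exp} (a), the non-empty fibres of $\CE$ are exactly the
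$\Gamma_U$-orbits. On $\Omega^r$ the function $e$ has no zeros, and the \emph{parameter at
infinity} is $u(z,\omega'):=e(z,\omega')^{-1}$.

\begin{Def}[{\cite[Def.\,4.12]{BBP1}}]
For $s\ge1$ and $R>0$ put
\[
I(s,R)\ :=\ \bigl\{(z,\omega')\in\Cinf\times\Omega^{r-1}_s\bigm|
d(z,\Finf^{r-1}\omega')\ge R\bigr\}\ \subset\ \Omega^r.
\]
A \emph{neighbourhood of infinity} is a $\Gamma_U$-invariant admissible open subset of
$\Omega^r$ which for every $s$ contains some $I(s,R)$.
\end{Def}

\begin{Lem}\label{Lem:Nbhd}
\begin{enumerate}
\item[(a)] The function $e$ is holomorphic on $\Cinf\times\Omega^{r-1}$.
\item[(b)] On $I(s,R)$ we have $|e|\ge R$.
\item[(c)] Given $s$ and $R$, there is a $c>0$ such that all points of\/
$\Cinf\times\Omega^{r-1}_s$ with $|e|\ge c$ lie in $I(s,R)$.
\end{enumerate}
\end{Lem}

\begin{Proof}
On $B(\rho)\times\Omega^{r-1}_s$ we have $\|z/\lambda\omega'\|\le\rho/(a_s|\lambda|)$ by
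\eqref{eq:Norms}. So the product defining $e$ converges uniformly there, whence (a).
Part (b) follows from Lemma \ref{Lem:Exp} (c).

For (c), use cocompactness to choose $\beta$ such that every element of $\Finf^{r-1}$ is
within distance $\beta$ of $\Lambda'$, and take $\rho\ge\max\{R,b_s\beta\}$. By
\eqref{eq:Norms}, any point of $\Cinf\times\Omega^{r-1}_s$ outside $I(s,R)$ has a
$\Gamma_U$-translate in the affinoid $B(\rho)\times\Omega^{r-1}_s$. Thus any $c$ greater
than the norm of $e$ on this affinoid will do.
\end{Proof}


\section{Invariant functions}\label{Sec:Inv}

In this section we fix $s$ and $\rho$ and consider the affinoid
$V:=B(\rho)\times\Omega^{r-1}_s$, with coordinates $(t,\omega')$.

\begin{Prop}\label{Prop:Q}
There is a monic polynomial $Q\in\CO(V)[Z]$ of some degree $N\ge1$, whose specialisation
at any point $(t,\omega')\in V$ has $N$ distinct roots $z$, each satisfying
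$e(z,\omega')=t$.
\end{Prop}

\begin{Proof}
Consider the finite group $H:=\{\lambda\in\Lambda': a_s|\lambda|\le2\rho\}$, and let $N$
be its order. Then $e_{H\omega'}(Z)$ is a polynomial of degree $N$ over $\CO(V)$ whose
leading coefficient is a unit. For $\lambda\in\Lambda'\setminus H$ put
$p_\lambda:=e_{H\omega'}(\lambda\omega')\in\CO(V)$, which depends only on $\lambda+H$.
Since $|\lambda-h|=|\lambda|$ for all $h\in H$, Lemma \ref{Lem:Exp} (c) and
\eqref{eq:Norms} show that everywhere on $V$
\[
|p_\lambda|\ \ge\ d(\lambda\omega',H\omega')\ \ge\ a_s|\lambda|\ >\ 2\rho .
\]
For $w$ in the closed ball $\CB:=\{w\in\CO(V):\|w\|\le\rho\}$, the product
\[
\Pi(w)\ :=\ \prod_{0\ne\lambda\in\Lambda'/H}\Bigl(1-\frac{w}{p_\lambda}\Bigr)
\]
therefore converges in $\CO(V)$, and like each of its factors it has absolute value $1$
everywhere. Changing one factor at a time, we find that
$\|\Pi(w)-\Pi(\tilde w)\|\le\|w-\tilde w\|/(2\rho)$ for $w,\tilde w\in\CB$. As
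$\|t\|=\rho$, the map $w\mapsto t/\Pi(w)$ sends $\CB$ to itself and is a contraction with
constant $\frac12$. By (R1) it has a fixed point $w$, which thus satisfies
$w\cdot\Pi(w)=t$.

Let $Q$ be the polynomial $e_{H\omega'}(Z)-w$ divided by its leading coefficient. At any
point of $V$ its roots form a coset of $H\omega'$, so there are $N$ of them. For each root
$z$, Lemma \ref{Lem:Exp} (b) says that $e(z,\omega')$ is the value of $w\cdot\Pi(w)$ at
that point, which is $t$.
\end{Proof}

In particular, since $s$ and $\rho$ are arbitrary, $\CE$ maps $\Cinf\times\Omega^{r-1}$
onto itself.

\begin{Prop}\label{Prop:Descent}
Let $W\subset V$ be an affinoid subdomain. Any $\Gamma_U$-invariant holomorphic function
$f$ on $\CE^{-1}(W)$ has the form $g\circ\CE$ for a unique $g\in\CO(W)$.
\end{Prop}

\begin{Proof}
The fibres of $\CE$ are the $\Gamma_U$-orbits, so $f=g\circ\CE$ for a unique map of sets
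$g:W\to\Cinf$. We must show that $g$ is holomorphic.

The algebra $\CO(W)[Z]/(Q)$ is free over $\CO(W)$ with basis $1,Z,\ldots,Z^{N-1}$. By (R2)
it is the ring of an affinoid $Y$, whose points are the triples $(t,\omega',z)$ with $z$ a
root of $Q$ at $(t,\omega')\in W$. By Proposition \ref{Prop:Q}, the morphism
$\phi:(t,\omega',z)\mapsto(z,\omega')$ maps $Y$ into $\CE^{-1}(W)$. Hence $f\circ\phi$
lies in $\CO(Y)$, which means that there are $g_0,\ldots,g_{N-1}\in\CO(W)$ with
\[
f(z,\omega')\ =\ g_0(t,\omega')+g_1(t,\omega')z+\ldots+g_{N-1}(t,\omega')z^{N-1}
\qquad\text{for all }(t,\omega',z)\in Y.
\]
Fix $(t,\omega')\in W$. The right hand side is a polynomial in $z$ of degree less than
$N$, and it takes the value $g(t,\omega')$ at each of the $N$ roots of $Q$. It is
therefore constant, and so $g=g_0$.
\end{Proof}


\section{Expansion at infinity}\label{Sec:Expansion}

We can now prove \cite[Prop.\,5.4]{BBP1}. We state the uniqueness in a slightly stronger
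form, which involves only a single $\omega'$.

\begin{Thm}\label{Thm:Expansion}
Let $f:\Omega^r\to\Cinf$ be holomorphic and $\Gamma_U$-invariant.
\begin{enumerate}
\item[(a)] There are holomorphic functions $f_n:\Omega^{r-1}\to\Cinf$ and a neighbourhood
of infinity $\CN$ such that
\begin{equation}\label{eq:Expansion}
f(z,\omega')\ =\ \sum_{n\in\BZ}f_n(\omega')\,u(z,\omega')^n
\end{equation}
on $\CN$, the convergence being uniform on every affinoid subset of $\CN$.
\item[(b)] Fix $\omega'\in\Omega^{r-1}$. Suppose that constants $\alpha_n\in\Cinf$ satisfy
$f(z,\omega')=\sum_{n}\alpha_n u(z,\omega')^n$ whenever $d(z,\Finf^{r-1}\omega')$ is
sufficiently large. Then $\alpha_n=f_n(\omega')$ for all $n$. In particular, the $f_n$ are
the only functions for which \eqref{eq:Expansion} holds on some neighbourhood of infinity.
\end{enumerate}
\end{Thm}

\begin{Proof}
By Lemma \ref{Lem:Nbhd} (c) we can choose $c_1\le c_2\le\ldots$ in $|\Cinf^\times|$ such
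that the $\Gamma_U$-invariant set
\[
\CN\ :=\ \bigcup_{s\ge1}\bigl\{(z,\omega')\in\Cinf\times\Omega^{r-1}_s\bigm|
|e(z,\omega')|\ge c_s\bigr\}
\]
is contained in $\Omega^r$. For $\rho\ge c_s$ put
$W_{s,\rho}:=D(c_s,\rho)\times\Omega^{r-1}_s$. Proposition \ref{Prop:Descent} and (R3)
give a uniformly convergent expansion \eqref{eq:Expansion} on $\CE^{-1}(W_{s,\rho})$ with
coefficients in $\CO(\Omega^{r-1}_s)$. Since $\CE$ is surjective, we can compare these
expansions by (R3) for each $\omega'$. The circle $|t|=c_s$ shows that the coefficients do
not depend on $\rho$, and the circle $|t|=c_{s+1}$ shows that those for $s+1$ extend those
for $s$. So they glue to holomorphic functions $f_n$ on $\Omega^{r-1}$, and
\eqref{eq:Expansion} holds on $\CN$.

Next fix $s$ and let $\rho\ge c_s$ be a bound for $|e|$ on $\Omega^r_s$. Then $\CE$ maps
$\Omega^r_s$ to $B(\rho)\times\Omega^{r-1}_s$, and as the $c_i$ are non-decreasing we have
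\[
\CN\cap\Omega^r_s\ =\ \bigcup_{i=1}^s\ \Omega^r_s\cap\CE^{-1}(W_{i,\rho}).
\]
This is a finite union of affinoid subdomains of $\Omega^r_s$, on each of which the series
converges uniformly. The $\Omega^r_s$ form an admissible covering, so $\CN$ is admissible
open by (R4), and every affinoid subset of $\CN$ lies in one such union. Finally $\CN$
contains each $I(s,c_s)$ by Lemma \ref{Lem:Nbhd} (b). This proves (a).

For (b), Lemma \ref{Lem:Nbhd} (c) shows that both expansions are valid whenever
$|e(z,\omega')|$ is large. As $\CE$ is surjective, the series $\sum_n\alpha_nt^{-n}$ and
$\sum_nf_n(\omega')t^{-n}$ converge and agree on every large circle. By (R3) they have the
same coefficients.
\end{Proof}

It remains to prove \cite[Thm.\,5.9]{BBP1}, which concerns the arithmetic subgroup
\[
\Gamma_M\ :=\ \bigl\{\gamma'\in\GL_{r-1}(F)\bigm|
\left(\begin{smallmatrix}1&0\\0&\gamma'\end{smallmatrix}\right)\in\Gamma\bigr\}.
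\]

\begin{Thm}\label{Thm:Modular}
If $f$ is a weak modular form of weight $k$ and type $m$ for $\Gamma$, then every
coefficient $f_n$ in \eqref{eq:Expansion} is a weak modular form of weight $k-n$ and type
$m$ for $\Gamma_M$.
\end{Thm}

\begin{Proof}
Fix $\gamma'\in\Gamma_M$ and $\omega'\in\Omega^{r-1}$, and put
$\gamma:=\left(\begin{smallmatrix}1&0\\0&\gamma'\end{smallmatrix}\right)$ and
$\eta:=j(\gamma',\omega')$. For $\omega=(z,\omega')\in\Omega^r$ we have
$j(\gamma,\omega)=\eta$ and $\gamma(\omega)=(\eta^{-1}z,\gamma'(\omega'))$. From
$\gamma^{-1}\iota(\lambda)\gamma=\iota(\lambda\gamma')$ we get $\Lambda'\gamma'=\Lambda'$,
and hence $\Lambda'\cdot\gamma'(\omega')=\eta^{-1}\Lambda'\omega'$. By Lemma
\ref{Lem:Exp} (a) it follows that
\[
u(\gamma(\omega))\ =\ \eta\cdot u(\omega).
\]
If $d(z,\Finf^{r-1}\omega')$ is large, then $|u(\omega)|$ and $|u(\gamma(\omega))|$ are
thus both small, by Lemma \ref{Lem:Nbhd} (b). In that case $\gamma(\omega)$ lies in the
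set $\CN$ constructed above, and
\[
f(\omega)\ =\ \det(\gamma')^m\eta^{-k}f(\gamma(\omega))
\ =\ \sum_{n\in\BZ}\det(\gamma')^m\eta^{n-k}f_n(\gamma'(\omega'))\cdot u(\omega)^n.
\]
Theorem \ref{Thm:Expansion} (b) now yields
$f_n(\omega')=\det(\gamma')^mj(\gamma',\omega')^{-(k-n)}f_n(\gamma'(\omega'))$, as
required.
\end{Proof}


\section{The quotient by $\Gamma_U$}\label{Sec:Quotient}

The proof of the main result is complete. Although it did not need the quotient by
$\Gamma_U$, that space has other uses, so we explain how to recover it from Section
\ref{Sec:Inv}. Subsets and coverings of an orbit space are admissible when their inverse
images are, and the structure sheaf consists of the invariant functions. We need one
further theorem: the image of a flat morphism of affinoids is a finite union of affinoid
subdomains \cite[Cor.\,5.11]{BL}.

\begin{Prop}\label{Prop:Quotient}
The map $\CE$ induces an isomorphism
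$\Gamma_U\backslash(\Cinf\times\Omega^{r-1})\stackrel{\sim}{\longrightarrow}
\Cinf\times\Omega^{r-1}$.
\end{Prop}

\begin{Proof}
We know that $\CE$ is a surjective morphism whose fibres are the orbits. Let
$S=\bigcup_iS_i$ be subsets of the target such that the $\CE^{-1}(S_i)$ form an admissible
covering of an admissible open set. We claim that the same holds for the $S_i$. This can
be tested on each of the affinoids $V$ of Section \ref{Sec:Inv}, so assume that
$S\subset V$.

Form $Y=\Sp\CO(V)[Z]/(Q)$ and $\phi$ as in the proof of Proposition \ref{Prop:Descent}.
The projection $\mathrm{pr}=\CE\circ\phi:Y\to V$ is flat and surjective, and the sets
$\mathrm{pr}^{-1}(S_i)$ form an admissible covering of the admissible open set
$\mathrm{pr}^{-1}(S)$. Let $T\to V$ be any morphism of affinoids with image in $S$. Then
the image of the affinoid $T\times_VY$ in $Y$ is covered by finitely many affinoid
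subdomains, each inside some $\mathrm{pr}^{-1}(S_i)$. Applying $\mathrm{pr}$ and the
theorem just quoted, we find that the image of $T$ is covered by finitely many affinoid
subdomains of $V$, each inside some $S_i$. By the definition of admissibility
\cite[\S9.1.4]{BGR} it follows that $S$ is admissible open, that so is each $S_i$ (use
its trivial covering), and that the covering is admissible.

The two Grothendieck topologies thus agree. The structure sheaves agree by Proposition
\ref{Prop:Descent}.
\end{Proof}

Following \cite{BBP1}, call a set of the form
$\bigcup_{s\ge1}(B(\rho_s)\setminus\{0\})\times\Omega^{r-1}_s$ a \emph{pierced tubular
neighbourhood}.

\begin{Cor}
\begin{enumerate}
\item[(a)] The map $\theta:(z,\omega')\mapsto(u(z,\omega'),\omega')$ identifies
$\Gamma_U\backslash\Omega^r$ with an admissible open subspace of\/
$\Cinf^\times\times\Omega^{r-1}$.
\item[(b)] The image under $\theta$ of any neighbourhood of infinity contains a pierced
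tubular neighbourhood.
\item[(c)] If $\CT'$ is an admissible open pierced tubular neighbourhood, then
$\theta^{-1}(\CT')$ is a neighbourhood of infinity, and $\theta$ identifies its quotient
by $\Gamma_U$ with $\CT'\cap\theta(\Omega^r)$.
\end{enumerate}
\end{Cor}

\begin{Proof}
For (a), restrict Proposition \ref{Prop:Quotient} to $\Omega^r$ and invert the first
coordinate. Part (b) follows from Lemma \ref{Lem:Nbhd} (c) and the surjectivity of $\CE$,
and part (c) from (a) and Lemma \ref{Lem:Nbhd} (b).
\end{Proof}

The intersection with $\theta(\Omega^r)$ in (c), which is not written in
\cite[Thm.\,4.16\,(c)]{BBP1}, is needed when $\CT'$ is large. Indeed, $\theta(\Omega^r)$
omits the points $(e(v\omega',\omega')^{-1},\omega')$ for
$v\in\Finf^{r-1}\setminus\Lambda'$.

\begin{Rem}\label{Rem:Etale}\rm
In \cite{BBP1}, Proposition \ref{Prop:Quotient} is derived from the assertion
\cite[Prop.\,4.11]{BBP1} that a bijective \'etale morphism of rigid spaces over an
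algebraically closed field is an isomorphism. This assertion needs an extra hypothesis.
The disjoint union of $\{|t|<1\}$ and $\{|t|=1\}$ maps to the connected space $B(1)$ by
an \'etale bijection. What excludes such behaviour for $\CE$ is that each affinoid $V$ is
the image of a single affinoid $Y$.
\end{Rem}


\end{document}
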